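\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
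\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal $L^p$-theory]{Optimal $L^p$-regularity for fourth order elliptic systems with antisymmetric potentials: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
\De^2u=\De(D\cdot\na u)+\dv(E\na u)+(\De\Om+G)\cdot\na u+f\qquad\text{in }B_1\subset\R^n,\quad n\ge5,
\]
with $\Om$ antisymmetric and $f\in L^p$. Guo, Wang and Xiang obtained third order regularity for $p>n/4$, assuming a growth condition on the coefficients and smallness of the critical Morrey norms of $\na u$ and $\na^2u$. Under the same assumptions we treat every $1<p<\infty$, with one smallness constant for all $p$ and with estimates that are linear in $f$. For $p<n$ the optimal exponent for $\na^3u$ is $\max\{4p/3,\,np/(n-p)\}$. A $W^{4,p}$-estimate for approximate biharmonic maps follows for all $1<p<\infty$.

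We also prove optimal $L^p$-estimates for the linear system with small coefficients, with no growth condition and no hypothesis on the solution beyond $u\in W^{2,2}$. Finally, an example shows that in the first result the smallness of $\na^2u$ cannot be weakened to boundedness, however small $\na u$ is.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Background and motivation}

Rivi\`ere \cite{Riviere} discovered that weak solutions of $-\De u=\Om\cdot\na u$ in the plane are continuous as soon as $\Om\in L^2$ is antisymmetric. Rivi\`ere and Struwe \cite{RS} carried this over to higher dimensions under a smallness condition in Morrey spaces. The inhomogeneous problem was then studied by Sharp and Topping \cite{ST} in the plane, and by Sharp \cite{Sharp} and, for approximate harmonic maps, Moser \cite{Moser} in higher dimensions. See Bayer \cite{Bayer} for recent work on potentials in Lorentz spaces.

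The fourth order counterpart comes from the regularity theory of biharmonic maps \cite{CWY,Wang}. It was formulated by Lamm and Rivi\`ere \cite{LR} for $n=4$ and by Struwe \cite{Struwe} for $n\ge5$. With a source term, it reads
\begin{equation}\label{eq:system}
\De^2u=\De(D\cdot\na u)+\dv(E\na u)+(\De\Om+G)\cdot\na u+f\qquad\text{in }B_1\subset\R^n,
\end{equation}
where $\Om$ is antisymmetric. For biharmonic maps the coefficients obey, with some constant $L$, the growth condition
\begin{equation}\tag{GC-4}\label{eq:GC}
\begin{aligned}
|D|+|\Om|&\le L|\na u|,\\
|E|+|\na D|+|\na\Om|&\le L\big(|\na^2u|+|\na u|^2\big),\\
|G|&\le L\big(|\na^2u||\na u|+|\na u|^3\big).
\end{aligned}
\end{equation}
Struwe proved H\"older continuity when $f=0$, \eqref{eq:GC} holds, and the scale invariant quantity
\begin{equation}\label{eq:A}
A=A(u):=\|\na^2u\|_{M^{2,n-4}(B_1)}+\|\na u\|_{M^{4,n-4}(B_1)}
\end{equation}
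is small. Here $\|g\|_{M^{s,\la}(U)}=\sup_{x,r}r^{-\la/s}\|g\|_{L^s(B_r(x)\cap U)}$.

In the critical dimension $n=4$ the $L^p$-theory is well developed. Wang and Zheng \cite{WZ} and Laurain and Rivi\`ere \cite{LaR} treated approximate biharmonic maps and systems with a growth condition. Guo, Xiang and Zheng \cite{GXZ} treated the linear system. For equations of higher order and for data in Morrey spaces, again in the critical dimension, see \cite{GX,GXZ2,XZ,GQ}.

For $n\ge5$ the best result known to us is that of Guo, Wang and Xiang \cite[Theorem 1.4]{GWX}. They assume \eqref{eq:GC}, $f\in L^p$ with $p>n/4$, and $A\le\ep$. They conclude that $\na^3u\in L^{np/(n-p)}_\loc$ if $p<n$, and that $\na^3u\in L^q_\loc$ for a prescribed $q<\infty$ if $p\ge n$. Their $\ep$ depends on $p$ and $q$, and their estimates are polynomial in $\|f\|_{L^p}$. The restriction $p>n/4$ makes $u$ H\"older continuous, which is the first step of their proof. For $p\le n/4$ they obtain a result \cite[Theorem 1.7]{GWX} under the further hypothesis $f\in M^{1,n-4+\al}$, which has the same effect. The general question is posed as \cite[Problem 1.1]{GWX}, and can be put as follows.

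\medskip
\noindent\textbf{Problem.} \emph{Let $n\ge5$ and $1<p<\infty$. Find the regularity of weak solutions of \eqref{eq:system} with $f\in L^p$, assuming smallness of the coefficients and of the solution but no growth condition.}
\medskip

In this paper we determine the optimal Sobolev regularity for all $1<p<\infty$, both with and without \eqref{eq:GC}.

\subsection{Main results}

Throughout, $n\ge5$ and $m\ge1$. The entries of $D=(D_\al)$, $\Om=(\Om_\al)$, $G=(G_\al)$ and $E=(E_{\al\be})$ are $m\times m$ matrices, and each $\Om_\al$ is antisymmetric. We write $D\cdot\na u=D_\al\pa_\al u$ and $(E\na u)_\al=E_{\al\be}\pa_\be u$, summing over repeated indices. We assume $D,\Om\in W^{1,2}$, $E\in L^2$, $G\in L^{4/3}$ and $f\in L^1$ on $B_1$. A \emph{weak solution} is a map $u\in W^{2,2}(B_1,\R^m)$ with $G\cdot\na u\in L^1_\loc$ that satisfies \eqref{eq:system} in the sense of distributions, where
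\[
\De\Om\cdot\na u:=\dv(\na\Om_\al\,\pa_\al u)-\na\Om_\al\cdot\na\pa_\al u .
\]

\begin{theorem}\label{thm:main}
There is $\ep=\ep(n,m,L)>0$ with the following property. Let $u$ be a weak solution of \eqref{eq:system} satisfying \eqref{eq:GC} and $A\le\ep$. Let $f\in L^p(B_1)$ with $1<p<\infty$. Then, with $C=C(n,m,L,p)$:
\begin{itemize}
\item[(i)] for $j=1,2,3$,
\begin{equation}\label{eq:interp}
\|\na^ju\|_{L^{4p/j}(B_{1/2})}\le CA^{1-j/4}\big(A+\|f\|_{L^p(B_1)}\big)^{j/4};
\end{equation}
\item[(ii)] if $p<n$, then $\|\na^3u\|_{L^{np/(n-p)}(B_{1/2})}\le C\big(A+\|f\|_{L^p(B_1)}\big)$;
\item[(iii)] if $p\ge n$, then $\|\na^3u\|_{BMO(B_{1/2})}\le C\big(A+\|f\|_{L^p(B_1)}\big)$.
\end{itemize}
\end{theorem}

The main gain over \cite[Theorem 1.4]{GWX} is the range $1<p\le n/4$, in which $u$ need not be continuous. For $p<n/4$ the exponent $4p/3$ is larger than the Sobolev exponent $np/(n-p)$. The theorem is also stronger for $p>n/4$: the constant $\ep$ does not depend on $p$, the estimates are linear, and (iii) reaches $BMO$. The exponent $\max\{4p/3,np/(n-p)\}$ is optimal, $BMO$ cannot be replaced by $L^\infty$, and $u$ need not lie in $W^{4,1}_\loc$; see Examples \ref{ex:exponents} and \ref{ex:bmo}.

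Four derivatives are available when the coefficients can be differentiated once more.

\begin{corollary}\label{cor:W4p}
In Theorem \ref{thm:main}, suppose also that $D,\Om\in W^{2,1}_\loc$, $E\in W^{1,1}_\loc$ and
\begin{equation}\label{eq:GC2}
|\na^2D|+|\na^2\Om|+|\na E|\le L'\big(|\na^3u|+|\na^2u||\na u|+|\na u|^3\big).
\end{equation}
Then $u\in W^{4,p}_\loc(B_1)$ and $\|\na^4u\|_{L^p(B_{1/4})}\le C(n,m,L,L',p)\big(A+\|f\|_{L^p(B_1)}\big)$.
\end{corollary}

For approximate biharmonic maps into a smooth closed manifold, $D$ and $\Om$ are linear in $\na u$, and $E$ is linear in $(\na^2u,\na u\otimes\na u)$, with coefficients that are smooth functions of $u$; see \cite{LR,Struwe}. Then \eqref{eq:GC2} follows from Theorem \ref{thm:main} and the chain rule. We thus obtain a fourth order analogue of Moser's theory \cite{Moser} for all $1<p<\infty$. It covers $p=2$, the natural exponent for the heat flow, in every dimension $n\ge5$. The condition $p>n/4$ excludes this exponent when $n\ge8$.

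We turn to the linear system. In place of \eqref{eq:GC} we assume that, on $B_1$,
\begin{equation}\label{eq:small}
\big\||D|+|\Om|\big\|_{M^{4,n-4}}+\big\||E|+|\na D|+|\na\Om|\big\|_{M^{2,n-4}}
+\sup_{x,r}\frac{\|G\|_{L^{4/3,1}(B_r(x)\cap B_1)}}{r^{3(n-4)/4}}\le\ep .
\end{equation}
These are the scale invariant versions of the norms used in \cite{LR}. We read $4/(j-1)$ as $\infty$ when $j=1$.

\begin{theorem}\label{thm:linear}
Let $j\in\{1,2,3\}$, $1<p<\infty$ and $1<s<4/(j-1)$. There are $\ep,C>0$, depending only on $n,m,p,s$, such that the following holds for every weak solution $u\in W^{2,2}(B_1,\R^m)$ of \eqref{eq:system} with $f\in L^p(B_1)$ and coefficients satisfying \eqref{eq:small}.
\begin{itemize}
\item[(i)] If $\frac1s\ge\frac1p-\frac{4-j}n$, then
\[
\|\na^ju\|_{L^s(B_{1/2})}\le C\big(\|\na u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}\big).
\]
\item[(ii)] If $A<\infty$ and $s=4p/j$, then \eqref{eq:interp} holds.
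\end{itemize}
\end{theorem}

In other words, $\na u$, $\na^2u$ and $\na^3u$ obey the same $L^s$-estimates as for $\De^2u=f$, as long as $s$ stays below $\infty$, $4$ and $2$ respectively. Part (i) needs no Morrey bound on $u$. This answers the Problem, and the answer is sharp. None of the three thresholds is attained, even for $f=0$. The $W^{4,p}$-regularity asked about in \cite{GWX} fails in general, as it does for $n=4$ \cite{GXZ}. The Lorentz index $1$ in \eqref{eq:small} cannot be raised, and for $j=1$ the constant $\ep$ must depend on $s$. See Appendix \ref{app}.

It is natural to ask whether Theorem \ref{thm:main} needs all of $A$ to be small. One might hope that a small $BMO$ norm of $u$, or a small Morrey norm of $\na u$, is enough. This is false.

\begin{theorem}\label{thm:counter}
For every $L>0$ there is $C=C(n,L)$ such that, for every $\de>0$, some system \eqref{eq:system} with $m=1$ and $f=0$ has a weak solution $u$ which satisfies \eqref{eq:GC} and
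\[
\|\na^2u\|_{M^{2,n-4}(B_1)}\le C,\qquad\|\na u\|_{M^{4,n-4}(B_1)}\le\de,
\]
and which is unbounded in every neighbourhood of the origin.
\end{theorem}

\subsection{Strategy of the proof}

As in \cite{Struwe,GWX}, we begin with Struwe's gauge transform. This is the only place where antisymmetry is used. It leads to pointwise inequalities for $\na u$ and $\na^2u$ involving one positive linear operator $T$, built from Riesz potentials and the moduli of the coefficients. The Fefferman--Phong inequality, used with the \emph{solution} as the weight, shows that $T$ has small norm on a critical weak Morrey space.

This does not suffice when $p\le n/4$. A Morrey norm is a supremum over all smaller balls, so it need not decay even around points where $f$ is well behaved. We therefore record, for each level $\la$, the $(n-4)$-dimensional Hausdorff content of the set that must be removed to bring the Morrey norm below $\la$. Riesz potentials and multipliers act on the resulting spaces just as on Morrey spaces (Proposition \ref{prop:content}). In these spaces we prove a decay estimate at almost every point, below a radius determined by the maximal function of $f$. The decay gives a pointwise inequality between the energy density, its maximal function and the maximal function of $f$. This inequality improves itself and yields Theorem \ref{thm:main}.

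The same spaces contain the derivatives of every $W^{2,2}$ map. So an arbitrary weak solution of the linear system is dominated by a Neumann series in $T$, and this gives Theorem \ref{thm:linear}.

We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $n$, $m$, the exponents in the statement at hand, and $L$ when \eqref{eq:GC} is assumed.

\section{Preliminaries}

Put $d=n-4$. We write $\|\cdot\|_s$ for the norm of $L^s(\R^n)$, $M$ for the centred maximal operator, and $x_B,r_B$ for the centre and radius of a ball $B$. The function $f$ is extended by zero.

\subsection{Morrey spaces}

For $j=1,2,3,4$ define the norm
\[
\|g\|_{\cM_j}=\sup_B\ \sup_{F\subset B,\ |F|>0}\ r_B^{-jd/4}\,|F|^{j/4-1}\int_F|g| ,
\]
where $B$ runs over the balls of $\R^n$. Then $\cM_4=M^{1,d}(\R^n)$. For $j\le3$ this norm is equivalent to the weak Morrey norm $\sup_Br_B^{-jd/4}\|g\|_{L^{4/j,\infty}(B)}$. It is invariant under $g\mapsto r^jg(x+r\,\cdot)$. H\"older's inequality for weak Lebesgue spaces gives $\|gh\|_{\cM_3}\lesssim\|g\|_{\cM_1}\|h\|_{\cM_2}$ and
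\begin{equation}\label{eq:morrey}
\int_B|g|^t\lesssim r_B^{n-jt}\|g\|_{\cM_j}^t\qquad\text{if }t=1\text{ or }1<t<4/j .
\end{equation}
Also $\|g\|_{\cM_j}\le\|g\|_{M^{4/j,d}}$ and $\|\one_B\|_{\cM_j}\lesssim r_B^j$.

\subsection{Riesz potentials}

Let $I_k$ be the Riesz potential of order $k$, normalized so that $I_kI_l=I_{k+l}$, and let $I_0$ be the identity. For $k=1,2,3$ put $I_k^\rho g(x)=\int_{B_\rho(x)}|x-y|^{k-n}|g(y)|\,dy$. Then
\begin{equation}\label{eq:dyadic}
I_k^\rho g(x)\lesssim\sum_{r=2^{-l}\rho,\ l\ge0}r^k\fint_{B_r(x)}|g|\lesssim I_k|g|(x).
\end{equation}

We recall Hedberg's argument \cite{Hedberg}. Let $1\le j<k\le4$ and $x\in B$, and let $\nu$ be a positive measure with $\nu(B_t(x))\le\la t^{n-k}$ for all $t>0$. Splitting the potential at distance $t\le r_B$ gives $I_{k-j}\nu(x)\lesssim t^{k-j}M(\nu|_{2B})(x)+\la t^{-j}$. Optimizing in $t$,
\begin{equation}\label{eq:hedberg}
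I_{k-j}\nu(x)\lesssim\la^{1-j/k}\,M(\nu|_{2B})(x)^{j/k}+\la r_B^{-j}.
\end{equation}
The next proposition is due to Adams \cite{Adams} and, for weak spaces, to Ho; see \cite[Section 2.2]{GWX}.

\begin{proposition}\label{prop:adams}
For $1\le j<k\le4$ we have $\|I_{k-j}g\|_{\cM_j}\lesssim\|g\|_{\cM_k}$. For $1<s<\infty$ we have $\|I_1g\|_{2s}^2\lesssim\|g\|_{\cM_2}\|g\|_s$.
\end{proposition}

\begin{proof}
For the first bound, combine \eqref{eq:hedberg} with $\|M(g\one_{2B})\|_{L^{4/k,\infty}}\lesssim r_B^{kd/4}\|g\|_{\cM_k}$. For the second, take $j=1$, $k=2$ and let $r_B\to\infty$.
\end{proof}

We use the Fefferman--Phong inequality \cite{Fefferman} in the form of \cite[Theorem 1]{SW}: if $0<k<n$, $1<s<t$, and $r_B^k(\fint_B|w|^t)^{1/t}\le\la$ for all balls $B$, then $\|wI_kg\|_s\le C(n,k,s,t)\la\|g\|_s$. Together with \eqref{eq:morrey} and duality, it gives the following.

\begin{proposition}\label{prop:FP}
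Let $k\in\{1,2,3\}$ and $w\in\cM_k$. Then
\begin{align*}
\|wI_kg\|_s&\lesssim\|w\|_{\cM_k}\|g\|_s&&\text{for }1<s<4/k,\\
\|I_k(wg)\|_s&\lesssim\|w\|_{\cM_k}\|g\|_s&&\text{for }4/(4-k)<s<\infty .
\end{align*}
\end{proposition}

Let $\Gamma=c_n|x|^{4-n}$ be the fundamental solution of $\De^2$.

\begin{lemma}\label{lem:rep}
Let $X,S,Z\in L^1(B)$ satisfy $\De^2X=\pa_\be\pa_\gamma S_{\be\gamma}+\pa_\be Z_\be$ in a ball $B$. Then for a.e.\ $x\in B$, all $\rho$ with $B_\rho(x)\subset B$, and $j=1,2$,
\begin{equation}\label{eq:rep}
|\na^{j-1}X(x)|\lesssim I^\rho_{3-j}S(x)+I^\rho_{4-j}Z(x)+\rho^{1-j}\fint_{B_\rho(x)}|X| .
\end{equation}
If $S\in L^s(B)$ with $1<s<\infty$, then $X\in W^{2,1}_\loc(B)$ and \eqref{eq:rep} holds for $j=3$, with the first term on the right replaced by a function $S^*$ that is independent of $\rho$ and satisfies $\|S^*\|_s\lesssim\|S\|_{L^s(B)}$.
\end{lemma}

\begin{proof}
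It suffices to treat $\rho\in2^{\mathbb Z}$. Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $\Gamma_\rho=\zeta(\cdot/\rho)\Gamma$. Then $\De^2\Gamma_\rho=\de_0-\psi_\rho$, where $\psi_\rho=\rho^{-n}\psi(\cdot/\rho)$ and $\psi\in C_c^\infty(B_1)$. Hence
\[
X=\pa_\be\pa_\gamma\Gamma_\rho*S_{\be\gamma}+\pa_\be\Gamma_\rho*Z_\be+\psi_\rho*X
\]
a.e.\ on $\{x:B_\rho(x)\subset B\}$, which gives \eqref{eq:rep}. For $j=3$, put $X_S=\pa_\be\pa_\gamma\Gamma*(S_{\be\gamma}\one_B)$. The Calder\'on--Zygmund inequality gives $\|\na^2X_S\|_s\lesssim\|S\|_{L^s(B)}$. The formula above, applied to $X-X_S$, reads
\[
X=X_S-\psi_\rho*X_S+\pa_\be\Gamma_\rho*Z_\be+\psi_\rho*X.
\]
So we may take $S^*=M(\na^2X_S)$.
\end{proof}

\subsection{Morrey bounds outside small sets}

For $\la>0$, let $\kappa_j(g,\la)$ be the infimum of $\sum_{B\in\cB}r_B^d$ over all countable (possibly empty) families $\cB$ of balls such that
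\[
\big\|g\one_{\R^n\setminus\bigcup\cB}\big\|_{\cM_j}\le\la .
\]
For $1<q<\infty$ put
\[
[g]_{j,q}=\sup_{\la>0}\la\,\kappa_j(g,\la)^{1/q}.
\]
This quantity is homogeneous and monotone in $|g|$. Clearly $\kappa_j(\sum|g_i|,\sum\la_i)\le\sum\kappa_j(g_i,\la_i)$. Taking $\la_i=2^{-i}\la$ gives a substitute for the triangle inequality:
\begin{equation}\label{eq:sum}
\Big[\sum_{i\ge1}|g_i|\Big]_{j,q}\le\sup_{i\ge1}4^i[g_i]_{j,q}.
\end{equation}
Two more properties follow at once from the definition. First,
\begin{equation}\label{eq:trivial}
[g\one_B]_{j,q}\le r_B^{d/q}\|g\one_B\|_{\cM_j}.
\end{equation}
Second, if $\|wg\|_{\cM_k}\le K\|g\|_{\cM_j}$ for all $g$, then $[wg]_{k,q}\le K[g]_{j,q}$ for all $g$.

The covering argument in the next proof is the classical one for fractional maximal functions and Hausdorff content; see for instance \cite{AdamsChoquet}.

\begin{lemma}\label{lem:measure}
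For $j=1,2,3$ and every finite positive measure $\nu$, we have $\kappa_j(I_{4-j}\nu,\la)\lesssim\nu(\R^n)/\la$.
\end{lemma}

\begin{proof}
Let $F$ be the union of all balls $B$ with $\nu(B)>\la r_B^d$. By Vitali's lemma, $F$ is covered by balls with $\sum r_B^d\le5^d\nu(\R^n)/\la$. Let $B$ be any ball not contained in $F$. Then $\nu(2B)\lesssim\la r_B^d$, and \eqref{eq:hedberg} holds with $k=4$ on $B\setminus F$. The weak $(1,1)$ inequality gives $\|I_{4-j}\nu\|_{L^{4/j,\infty}(B\setminus F)}\lesssim\la r_B^{jd/4}$. Hence $\kappa_j(I_{4-j}\nu,C\la)\le5^d\nu(\R^n)/\la$.
\end{proof}

\begin{proposition}\label{prop:content}
Let $1<q<\infty$ and $j\in\{1,2,3,4\}$.
\begin{itemize}
\item[(a)] If $j<k\le4$, then $[I_{k-j}g]_{j,q}\lesssim[g]_{k,q}$.
\item[(b)] For every ball $B$, $\int_B|g|\lesssim r_B^{n-j-d/q}[g]_{j,q}$.
\item[(c)] Suppose $1<s<n/j$ and $d/q=n/s-j$. If $s\ge4/j$, then $[g]_{j,q}\lesssim\|g\|_s$. If $s<4/j$, then $\|g\|_{L^{s,\infty}}\lesssim[g]_{j,q}$.
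\end{itemize}
\end{proposition}

\begin{proof}
We may assume $g\ge0$. We start with a decomposition of Calder\'on--Zygmund type. Suppose $[g]_{k,q}<1$. For $l\in\mathbb Z$ choose a family $\cB_l$ of balls, with union $F_l$, such that
\[
\sum_{B\in\cB_l}r_B^d\le2^{-lq},\qquad\|g\one_{\R^n\setminus F_l}\|_{\cM_k}\le2^l .
\]
Let $g_l$ be the restriction of $g$ to $F_l\setminus\bigcup_{i>l}F_i$. We have $\sum_{l\ge0}|F_l|<\infty$, and $g=0$ a.e.\ outside $\bigcup F_l$. Hence $g=\sum_lg_l$ a.e. The $g_l$ live on disjoint sets, and
\begin{equation}\label{eq:layers}
\|g_l\|_{\cM_k}\le2^{l+1},\qquad\Big\|\sum_{i<l}g_i\Big\|_{\cM_k}\le2^l .
\end{equation}

(a) Normalize so that $[g]_{k,q}<1$, and fix $l$. If $B\in\cB_i$ and $x\notin2B$, then \eqref{eq:morrey} gives
\[
I_{k-j}(g_i\one_B)(x)\lesssim2^ir_B^{n-k}|x-x_B|^{k-j-n}\le2^ir_B^d|x-x_B|^{4-j-n}.
\]
Remove the balls $2B$ with $B\in\cB_i$ and $i\ge l$. The $d$-th powers of their radii add up to at most $C2^{-lq}$. Outside these balls,
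\[
I_{k-j}g\le I_{k-j}\Big(\sum_{i<l}g_i\Big)+CI_{4-j}\nu,\qquad\nu=\sum_{i\ge l}\sum_{B\in\cB_i}2^ir_B^d\,\de_{x_B}.
\]
Since $q>1$, we have $\nu(\R^n)\lesssim2^{l(1-q)}$. Proposition \ref{prop:adams} and Lemma \ref{lem:measure} now give $\kappa_j(I_{k-j}g,C2^l)\lesssim2^{-lq}$. As $l$ is arbitrary, (a) follows.

(b) By scaling we may assume $r_B=1$ and $[g]_{j,q}<1$. Use the decomposition with $k=j$. The balls of $\cB_l$ with $l\ge0$ have radius at most $1$, and $n-j\ge d$. So \eqref{eq:morrey} and \eqref{eq:layers} give $\int_Bg\lesssim1+\sum_{l\ge0}2^{l(1-q)}\lesssim1$.

(c) Let $s\ge4/j$, so that $0<n-js\le d$. Let $F$ be the union of the balls with $\int_Bg^s>\la^sr_B^{n-js}$. By Vitali's lemma it is covered by balls with
\[
\sum r_B^d\le\Big(\sum r_B^{n-js}\Big)^{d/(n-js)}\lesssim(\|g\|_s/\la)^q .
\]
If $B\not\subset F$, H\"older's inequality gives $\|g\|_{L^{4/j}(B)}\lesssim\la r_B^{jd/4}$. This proves the first assertion.

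Now let $s<4/j$ and $[g]_{j,q}<1$. Put $\gamma=n/(n-js)$. For $1\le t<4/j$, \eqref{eq:morrey} gives
\[
\|g_l\|_t^t\lesssim2^{lt}\sum_{B\in\cB_l}r_B^{n-jt}\le2^{lt-lq(n-jt)/d}=2^{l\gamma(t-s)} .
\]
Use this with $t=1$ and with some $t=t_1\in(s,4/j)$. By Chebyshev's inequality,
\[
|\{g>\mu\}|\lesssim\mu^{-s}\sum_{l\in\mathbb Z}\ \min_{t\in\{1,t_1\}}(2^{l\gamma}/\mu)^{t-s}\lesssim\mu^{-s}.\qedhere
\]
\end{proof}

\section{Gauge transform and decay estimate}\label{sec:gauge}

In this section $u$ is a weak solution of \eqref{eq:system}, $\ep\le1$ is small, and we are in one of two cases.

\smallskip
\emph{Case 1:} \eqref{eq:GC} holds and $A\le\ep$.\qquad\emph{Case 2:} \eqref{eq:small} holds.
\smallskip

We need the following part of Struwe's gauge lemma \cite[Lemma 3.3]{Struwe}. It is also \cite[Lemma 3.1]{GWX}, applied to $-\Om$.

\begin{lemma}\label{lem:gauge}
If $\|\Om\|_{M^{4,d}(B_1)}+\|\na\Om\|_{M^{2,d}(B_1)}$ is smaller than a constant depending on $n,m$, then there is $P\in W^{2,2}(B_1,SO_m)$ with $\dv(\na P\,P^T+P\Om P^T)=0$ in $B_1$ and
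\[
\|\na P\|_{M^{4,d}(B_1)}+\|\na^2P\|_{M^{2,d}(B_1)}\lesssim\|\Om\|_{M^{4,d}(B_1)}+\|\na\Om\|_{M^{2,d}(B_1)} .
\]
\end{lemma}

Fix such a $P$, and fix $\chi\in C_c^\infty(B_1,[0,1])$ with $\chi=1$ on $B_{7/8}$. In Case 1 put, on $B_1$,
\begin{align*}
a_0&=|D|+|\Om|+|\na P|+|\na u|,&a&=\chi a_0,\\
b&=|E|+|\na D|+|\na\Om|+|\na^2P|+|\na^2u|+a_0+a_0^2,&c&=ab .
\end{align*}
In Case 2 omit the terms $|\na u|$ and $|\na^2u|$, and put $c=ab+|G|$. Extend $a,b,c$ by zero. In both cases $a\in W^{1,2}(\R^n)$, $|G|\lesssim c$ on $B_{7/8}$, and
\begin{equation}\label{eq:abc}
|\na a|+a^2\lesssim b,\qquad\|a\|_{M^{4,d}}+\|b\|_{M^{2,d}}+\|c\|_{M^{4/3,d}}\lesssim\ep .
\end{equation}
For nonnegative functions define the positive linear operators
\[
\cN(H_1,H_2)=aH_2+bH_1+I_1(cH_1),\qquad TR=\cN(I_2R,I_1R).
\]

\begin{lemma}\label{lem:T}
For $1<q<\infty$,
\begin{equation}\label{eq:Tq}
[\cN(H_1,H_2)]_{3,q}\lesssim\ep\big([H_1]_{1,q}+[H_2]_{2,q}\big),\qquad[TR]_{3,q}\lesssim\ep[R]_{3,q}.
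\end{equation}
Moreover,
\begin{align}
\|\cN(I_2V,I_1V)\|_s&\lesssim\ep\|V\|_s&&\text{for }4/3<s<2,\label{eq:N3}\\
\|I_1\cN(I_1V,V)\|_s&\lesssim\ep\|V\|_s&&\text{for }2<s<4,\label{eq:N2}\\
\|I_2\cN(V,H)\|_s&\lesssim\ep\big(\|V\|_s+\|I_1H\|_s\big)&&\text{for }4<s<\infty.\label{eq:N1}
\end{align}
In particular, for $j=1,2,3$,
\begin{equation}\label{eq:Ts}
\|I_{3-j}TR\|_s\lesssim\ep\|I_{3-j}R\|_s\qquad\text{for }4/j<s<4/(j-1).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:c}
\|cH\|_{\cM_4}\lesssim\ep\|H\|_{\cM_1}.
\end{equation}
For the summand $|G|$ in Case 2, this is the duality of $L^{4/3,1}$ and $L^{4,\infty}$. For $ab$, take a ball $B$ and a cutoff $\zeta\in C_c^\infty(2B,[0,1])$ with $\zeta=1$ on $B$ and $|\na\zeta|\lesssim1/r_B$. By \eqref{eq:abc}, $\|\na(\zeta a)\|_2\lesssim\ep r_B^{d/2}$. Since $\zeta a\lesssim I_1|\na(\zeta a)|$, Proposition \ref{prop:FP} with weight $H$ gives
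\[
\int_BabH\le\|b\|_{L^2(B)}\|H\zeta a\|_2\lesssim\ep r_B^{d/2}\|H\|_{\cM_1}\|\na(\zeta a)\|_2\lesssim\ep^2r_B^d\|H\|_{\cM_1}.
\]
This proves \eqref{eq:c}. Also $\|aH\|_{\cM_3}\lesssim\ep\|H\|_{\cM_2}$ and $\|bH\|_{\cM_3}\lesssim\ep\|H\|_{\cM_1}$. These three multiplier bounds pass to the quantities $[\,\cdot\,]_{j,q}$, and Proposition \ref{prop:content}(a) gives \eqref{eq:Tq}.

Next we use Proposition \ref{prop:FP} with the weights $a,b^{1/2},c^{1/3}\in\cM_1$, $b,c^{2/3}\in\cM_2$ and $c\in\cM_3$. It gives \eqref{eq:N3} and \eqref{eq:N2} when applied once or twice to each term of
\begin{align*}
\cN(I_2V,I_1V)&=aI_1V+bI_2V+I_1\big(c^{1/3}\cdot c^{2/3}I_2V\big),\\
I_1\cN(I_1V,V)&=I_1(aV)+I_1\big(b^{1/2}\cdot b^{1/2}I_1V\big)+I_2\big(c^{2/3}\cdot c^{1/3}I_1V\big).
\end{align*}
It also bounds the last two terms of $I_2\cN(V,H)=I_2(aH)+I_2(bV)+I_3(cV)$ when $s>4$. For the first term, let $0\le\psi\in C_c^\infty(\R^n)$. The function $aI_2\psi\in W^{1,2}$ has compact support, so $aI_2\psi\lesssim I_1(bI_2\psi+aI_1\psi)$. Integrating against $H$ and using Fubini's theorem, we find
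\[
I_2(aH)\lesssim I_2(bI_1H)+I_1(aI_1H)\qquad\text{a.e.}
\]
Now \eqref{eq:N1} follows from Proposition \ref{prop:FP}.
\end{proof}

Put
\[
X=P\na u,\qquad U_1=|X|\one_{B_{7/8}},\qquad U_2=|\na X|\one_{B_{7/8}} .
\]
On $B_{7/8}$ we have $U_1=|\na u|$ and $\big|U_2-|\na^2u|\big|\lesssim aU_1$. In particular,
\begin{equation}\label{eq:UA}
\|U_1\|_{\cM_1}+\|U_2\|_{\cM_2}\lesssim A .
\end{equation}
The next lemma is a variant of Struwe's transformed system \cite[(35)]{Struwe}. We give the computation because in Case 2 the solution is only known to lie in $W^{2,2}$.

\begin{lemma}\label{lem:system}
We have $[U_1]_{1,2}+[U_2]_{2,2}<\infty$. There are $S,Z\in L^1(B_{7/8})$ such that
\begin{equation}\label{eq:X}
\De^2X_\al=\pa_\be\pa_\gamma S_{\al\be\gamma}+\pa_\al(Z+Pf)\quad\text{in }B_{7/8},\qquad|S|\lesssim aU_2+bU_1,\qquad|Z|\lesssim cU_1 .
\end{equation}
\end{lemma}

\begin{proof}
If $B$ is $B_1$ or $B_{1/2}$ and $Y\in W^{1,1}(B)$, then
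\begin{equation}\label{eq:sob}
|Y|\lesssim I_1(|\na Y|\one_B)+\|Y\|_{L^1(B)}\qquad\text{a.e.\ in }B.
\end{equation}
Take $Y=\na u$. Proposition \ref{prop:FP} gives
\begin{equation}\label{eq:wu}
\|w\na u\|_{L^2(B_1)}\lesssim\|w\|_{\cM_1}\|u\|_{W^{2,2}(B_1)}\qquad\text{for all }w\in\cM_1.
\end{equation}
Hence $U_2\in L^2$, and $[U_2]_{2,2}<\infty$ by Proposition \ref{prop:content}(c). Likewise \eqref{eq:sob}, \eqref{eq:trivial} and Proposition \ref{prop:content}(a),(c) give $[U_1]_{1,2}<\infty$. Then $cU_1\in L^1$ by \eqref{eq:c} and Proposition \ref{prop:content}(b). Thus all products below are integrable on $B_{7/8}$, where we now work.

Put $\omega=\dv\Om$. We have
\[
\De\Om\cdot\na u=\pa_\be\big((\pa_\be\Om_\al-\pa_\al\Om_\be)\pa_\al u+\omega\,\pa_\be u\big)-\omega\De u .
\]
This is clear for smooth $\Om$ and $u$, and follows in general by density. So $v=\De u-D\cdot\na u\in L^2$ satisfies
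\[
\De v=\dv(\tilde E\na u)-\omega\De u+G\cdot\na u+f,\qquad|\tilde E|\lesssim b .
\]
Multiplying by $P$ gives
\begin{equation}\label{eq:Pv}
\De(Pv)=\dv\big(2\na P\,v+P\tilde E\na u\big)-\De P\,v-\na P\cdot\tilde E\na u+P\big(G\cdot\na u-\omega\De u+f\big).
\end{equation}
Indeed, \eqref{eq:Pv} holds for the mollifications $P_\de$ of $P$. These converge to $P$ in $W^{2,2}$ and boundedly a.e. By \eqref{eq:wu}, $\na P_\de\otimes\na u$ is bounded in $L^2$, so it converges weakly in $L^2$ to $\na P\otimes\na u$. We can therefore pass to the limit in every term.

Expanding the equation of Lemma \ref{lem:gauge}, we find
\[
Q:=\De P+P\omega=-\na P\cdot\Om-(\na P+P\Om)\cdot\na P^T\,P .
\]
Hence $|Q|\lesssim a^2$ and $|\na Q|\lesssim ab$. The two critical terms of \eqref{eq:Pv} combine to
\[
-\De P\,v-P\omega\De u=\De P\,(D\cdot\na u)-\dv(Q\na u)+\na Q\cdot\na u .
\]
Since $\dv X=Pv+(\na P+PD)\cdot\na u$, we obtain $\De\dv X=\dv S'+Z+Pf$ with
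\begin{align*}
S'&=\na\big((\na P+PD)\cdot\na u\big)+2\na P\,v+P\tilde E\na u-Q\na u,\\
Z&=\na Q\cdot\na u+\De P\,(D\cdot\na u)-\na P\cdot\tilde E\na u+PG\cdot\na u .
\end{align*}
Finally, $\De X_\al=\pa_\al\dv X+S''_\al$ with $S''_\al=\pa_\be(\pa_\be P\,\pa_\al u-\pa_\al P\,\pa_\be u)$. Therefore
\[
\De^2X_\al=\pa_\al\dv S'+\De S''_\al+\pa_\al(Z+Pf),
\]
where $|S'|+|S''|\lesssim aU_2+bU_1$ and $|Z|\lesssim cU_1$.
\end{proof}

For a ball $B\subset B_{7/8}$ put $R_B=\cN(U_1\one_B,U_2\one_B)$. Then
\begin{equation}\label{eq:SZ}
|S|\one_B+I_1(|Z|\one_B)\lesssim R_B .
\end{equation}
By Lemma \ref{lem:rep}, for a.e.\ $x\in B$ and all $\rho$ with $B_\rho(x)\subset B$,
\begin{equation}\label{eq:basic}
U_j(x)\lesssim I_{3-j}R_B(x)+I^\rho_{4-j}f(x)+\rho^{1-j}\fint_{B_\rho(x)}|\na u|,\qquad j=1,2 .
\end{equation}
In an inequality of this kind, any term on the right may be replaced by its minimum with the left-hand side.

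We can now prove the decay estimate. Its hypothesis on $f$ involves only balls centred at one point. Write
\[
\phi(x,r)=r^4\fint_{B_r(x)}|f| .
\]

\begin{proposition}\label{prop:decay}
In Case 1, let $\ep=\ep(n,m,L)$ be small enough. Suppose that $B_{r_0}(x)\subset B_{7/8}$ and $\phi(x,r)\le A(r/r_0)^3$ for $0<r\le r_0$. Then
\[
r\fint_{B_r(x)}|\na u|\lesssim A(r/r_0)^{1/2}\qquad\text{for }0<r\le r_0 .
\]
\end{proposition}

\begin{proof}
Put $\Phi(r)=r^{-d/2}\sum_{j=1,2}[U_j\one_{B_r(x)}]_{j,2}$. By Proposition \ref{prop:content}(b), \eqref{eq:trivial} and \eqref{eq:UA},
\begin{equation}\label{eq:Phi}
r\fint_{B_r(x)}|\na u|\lesssim\Phi(r)\lesssim A .
\end{equation}
Let $B=B_r(x)$ with $r\le r_0$, and let $0<\theta\le1/2$. Taking $\rho=r/2$ in \eqref{eq:basic} gives
\[
U_j\one_{\theta B}\lesssim I_{3-j}R_B+\min\{U_j,\,I_{4-j}(|f|\one_B)\}+r^{-j}\Phi(r)\one_{\theta B}.
\]
We estimate $[\,\cdot\,]_{j,2}$ for each term on the right. The first contributes $C\ep r^{d/2}\Phi(r)$, by \eqref{eq:Tq} and Proposition \ref{prop:content}(a). For the second, $\kappa_j(\cdot,\la)$ vanishes when $\la\ge CA$ by \eqref{eq:UA}, and it is at most $Cr^d\phi(x,r)/\la$ by Lemma \ref{lem:measure}. So this term contributes $Cr^{d/2}(A\phi(x,r))^{1/2}$. The third contributes $C\theta^j(\theta r)^{d/2}\Phi(r)$, by \eqref{eq:trivial}. Altogether,
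\[
\Phi(\theta r)\le C_0\big(\theta+\ep\theta^{-d/2}\big)\Phi(r)+C_0\theta^{-d/2}A(r/r_0)^{3/2},
\]
with $C_0=C_0(n,m,L)$. Choose $\theta$, and then $\ep$, so that $C_0(\theta+\ep\theta^{-d/2})\le\theta^{1/2}$. Iteration gives $\Phi(\theta^kr_0)\lesssim A\theta^{k/2}$, and \eqref{eq:Phi} completes the proof.
\end{proof}

\section{$L^p$ regularity theory}

\subsection{Case 1: systems with the growth condition}

Fix $\ep$ as in Proposition \ref{prop:decay}. It is not decreased again in this subsection. We may assume $A>0$. Put
\[
e=(|\na^2u|/A)^2+(|\na u|/A)^4 .
\]
System \eqref{eq:system} reads $\De^2u=\dv S_0+Z_0+f$, where
\[
S_0=\na(D\cdot\na u)+E\na u+\na\Om_\al\,\pa_\al u,\qquad Z_0=G\cdot\na u-\na\Om_\al\cdot\na\pa_\al u .
\]
By \eqref{eq:GC} and $A\le1$,
\begin{equation}\label{eq:S0}
|S_0|\lesssim Ae^{3/4},\qquad|Z_0|\lesssim Ae .
\end{equation}
After differentiating the system once, we may apply Lemma \ref{lem:rep} to $\na u$, with $S_0$ and $Z_0+f$ in the roles of $S$ and $Z$.

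Let $M_1f(x)=\sup_{r>0}r\fint_{B_r(x)}|f|$ and $\de(x)=(7/8-|x|)_+$. Define
\[
\tilde e=\de^4e,\qquad\Lambda=\Big(1+\min\big\{(Mf/A)^{1/4},\,(M_1f/A)^{1/3}\big\}\Big)\one_{B_1}.
\]

\begin{claim}\label{claim:pointwise}
Almost everywhere, $\tilde e\lesssim(M\tilde e)^{13/14}(\Lambda^4)^{1/14}+\Lambda^4$.
\end{claim}

\begin{proof}
Let $x\in B_{7/8}$ be a point where $\Lambda(x)$ and $M\tilde e(x)$ are finite and \eqref{eq:rep} holds for $\na u$. Put $r_0=\de(x)/(2\Lambda(x))$. For $r\le r_0$ we have $r\Lambda(x)\le r/r_0\le1$. Whichever term attains the minimum in $\Lambda$, it follows that
\[
\phi(x,r)\le A(r\Lambda(x))^3\le A(r/r_0)^3 .
\]
So Proposition \ref{prop:decay} applies. Let $\mu=\sup_{r\le r_0}\fint_{B_r(x)}e$. By \eqref{eq:rep}, \eqref{eq:dyadic} and \eqref{eq:S0}, for $\rho\le r_0$ and $j=1,2$,
\[
|\na^ju(x)|\lesssim A\rho^{-j}\Big((\rho^4\mu)^{3/4}+\rho^4\mu+(\rho/r_0)^3+(\rho/r_0)^{1/2}\Big).
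\]
Put $z=1+r_0^4\mu$ and choose $\rho=r_0z^{-2/7}$. The bracket is then at most $4z^{-3/28}$. Hence
\[
(|\na^ju(x)|/A)^{4/j}\lesssim r_0^{-4}z^{\frac87-\frac3{7j}}\le r_0^{-4}z^{13/14}.
\]
Since $\de\ge\de(x)/2$ on $B_{r_0}(x)$, we have $z\le1+M\tilde e(x)/\Lambda(x)^4$. Multiplying by $\de(x)^4=16r_0^4\Lambda(x)^4$ proves the claim.
\end{proof}

\begin{claim}\label{claim:Lt}
For $1<t\le\infty$ we have $\|e\|_{L^t(B_{3/4})}\lesssim\|\Lambda^4\|_t$.
\end{claim}

\begin{proof}
Assume $\Lambda^4\in L^t$. Define
\[
\frac1{t_{k+1}}=\frac{13}{14t_k}+\frac1{14t},
\]
with $t_0<1$ so close to $1$ that $t_1>1$. Then $t_k$ increases to $t$. Since $\tilde e\in L^1$, we have $M\tilde e\in L^{t_0}(B_1)$. Claim \ref{claim:pointwise}, H\"older's inequality and the maximal theorem show by induction that $\tilde e\in L^{t_k}$ for all $k\ge1$. The norms of $M$ on $L^{t_k}$, $k\ge1$, are bounded independently of $k$. So Claim \ref{claim:pointwise} also gives
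\[
\|\tilde e\|_{t_k}\le C\|\tilde e\|_{t_k}^{13/14}\|\Lambda^4\|_{t_k}^{1/14}+C\|\Lambda^4\|_{t_k}
\]
with $C$ independent of $k$. Thus $\|\tilde e\|_{t_k}\le C'\|\Lambda^4\|_{t_k}$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $K=A+\|f\|_p$ and $g=(|Z_0|+|f|+A)\one_{B_{3/4}}$.

(i) Since $\Lambda^4\lesssim1+Mf/A$, Claim \ref{claim:Lt} gives $\|e\|_{L^p(B_{3/4})}\lesssim K/A$. This is \eqref{eq:interp} for $j=1,2$. By \eqref{eq:S0} it also gives
\[
\|S_0\|_{L^{4p/3}(B_{3/4})}\lesssim A^{1/4}K^{3/4},\qquad\|g\|_p\lesssim K .
\]
Apply Lemma \ref{lem:rep} on $B_{3/4}$ with $j=3$. For a.e.\ $x\in B_{1/2}$ and all $\rho\le1/4$,
\begin{equation}\label{eq:third}
|\na^3u(x)|\lesssim S_0^*(x)+I_1^\rho g(x)+A\rho^{-3}.
\end{equation}
Since $Mg(x)\ge A$, we may take $\rho=\frac14(A/Mg(x))^{1/4}$. Then $|\na^3u|\lesssim S_0^*+A^{1/4}(Mg)^{3/4}$, which gives \eqref{eq:interp} for $j=3$.

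(ii) Let $p^*=np/(n-p)$. If $p\le n/4$, then $p^*\le4p/3$ and (i) suffices. Otherwise $t=3p^*/4>1$. Since $\Lambda^3\lesssim1+M_1f/A$ and $M_1f\lesssim I_1|f|$, Claim \ref{claim:Lt} gives
\[
\|S_0\|_{L^{p^*}(B_{3/4})}\lesssim A\|\Lambda^3\|_{p^*}\lesssim K .
\]
Now use \eqref{eq:third} with $\rho=1/4$, together with $\|I_1g\|_{p^*}\lesssim K$.

(iii) Here $\|M_1f\|_\infty\lesssim\|f\|_n$. Claim \ref{claim:Lt} with $t=\infty$ gives $|S_0|\lesssim K$ on $B_{3/4}$. On this ball write
\[
u=\dv\big(\Gamma*(S_0\one_{B_{3/4}})\big)+\Gamma*\big((Z_0+f)\one_{B_{3/4}}\big)+h .
\]
By Calder\'on--Zygmund theory, the first term has third derivatives in $BMO$ and the second has fourth derivatives in $L^n$, with norms at most $CK$. By Poincar\'e's inequality, the second term also has third derivatives in $BMO$. The remainder $h$ is biharmonic with $\|\na h\|_{L^1(B_{3/4})}\lesssim K$, so $|\na^3h|\lesssim K$ on $B_{1/2}$.
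\end{proof}

\subsection{Case 2: the linear system}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $i=1,2,3$ and $x\in B_{7/8}$ put
\[
h_i(x)=\inf_{0<\rho\le1/16}\Big(I^\rho_{4-i}f(x)+\rho^{1-i}\fint_{B_\rho(x)}|\na u|\Big),
\]
and put $h_i=0$ elsewhere. Let $H_i=\min\{U_i,h_i\}$ for $i=1,2$, and $R_*=\cN(H_1,H_2)$. For $l\ge0$ let $B^l$ be the ball about $0$ of radius $7/8-2^{-l-3}$, and write $R_l=R_{B^l}$. Note that $B^0=B_{3/4}$.

\emph{Step 1. Domination by a Neumann series.} Apply \eqref{eq:basic} on $B^{l+1}$, at points of $B^l$, with radii $2^{-l}\rho$ where $\rho\le1/16$. This gives
\[
U_i\one_{B^l}\le C_1I_{3-i}R_{l+1}+C_12^{(n+1)l}H_i,\qquad i=1,2,
\]
with $C_1=C_1(n,m)\ge1$. Applying $\cN$, we get $R_l\le C_1TR_{l+1}+C_12^{(n+1)l}R_*$. Put
\[
\cS=\sum_{k\ge0}(2^{n+1}C_1T)^k .
\]
By iteration, $R_0\le(C_1T)^lR_l+C_1\cS R_*$ for every $l$. By Lemma \ref{lem:system} and \eqref{eq:Tq}, $[R_l]_{3,2}$ is bounded in $l$. If $\ep$ is small, \eqref{eq:Tq} then gives $[(C_1T)^lR_l]_{3,2}\to0$. So $(C_1T)^lR_l\to0$ in $L^1_\loc(\R^n)$, by Proposition \ref{prop:content}(b). Hence
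\begin{equation}\label{eq:neumann}
R_0\le C_1\cS R_*\qquad\text{a.e.}
\end{equation}
Given $q\in(1,\infty)$ and $s_1\in(4/j,4/(j-1))$, it follows from \eqref{eq:Tq}, \eqref{eq:sum} and \eqref{eq:Ts} that
\begin{equation}\label{eq:Sbounds}
[\cS R]_{3,q}\lesssim[R]_{3,q},\qquad\|I_{3-j}\cS R\|_{s_1}\lesssim\|I_{3-j}R\|_{s_1},
\end{equation}
provided that $\ep$ is small in terms of $n,m,q,s_1$.

\emph{Step 2. Reduction to $R_0$.} We claim that
\begin{equation}\label{eq:reduce}
\|\na^ju\|_{L^s(B_{1/2})}\lesssim\|I_{3-j}R_0\|_s+\|h_j\|_s+\|\na u\|_{L^1(B_1)} .
\end{equation}
For $j=1,2$, \eqref{eq:basic} gives $U_j\lesssim I_{3-j}R_0+h_j$ on $B_{1/2}$. This settles $j=1$. For $j=2$ we have $|\na^2u|\lesssim U_2+aU_1$. Since $s<4$, Proposition \ref{prop:FP} and \eqref{eq:sob} with $Y=X$ give
\[
\|aU_1\|_{L^s(B_{1/2})}\lesssim\|U_2\|_{L^s(B_{1/2})}+\|\na u\|_{L^1(B_1)}.
\]
For $j=3$, Lemma \ref{lem:rep} on $B_{3/4}$ and \eqref{eq:SZ} give $\|\na^2X\|_{L^s(B_{1/2})}\lesssim\|R_0\|_s+\|h_3\|_s$. Differentiating $\na u=P^TX$ twice gives $|\na^3u|\lesssim|\na^2X|+R_0$ on $B_{1/2}$. This proves \eqref{eq:reduce}.

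\emph{Step 3. Proof of \textup{(i)}.} Decreasing $p$ and increasing $s$ if necessary, we may assume
\begin{equation}\label{eq:line}
\frac1s=\frac1p-\frac{4-j}n .
\end{equation}
Put $g=(|f|+\|\na u\|_{L^1(B_1)})\one_{B_1}$. The choice $\rho=1/16$ gives $h_i\lesssim I_{4-i}g$ for $i=1,2,3$. Hence $R_*\lesssim TI_1g$, and $R_0\lesssim\cS I_1g$ by \eqref{eq:neumann}. By \eqref{eq:reduce}, it suffices to show that the sublinear operator $\mathcal Ag=I_{3-j}\cS I_1|g|$ is bounded from $L^p$ to $L^s$.

Choose two pairs $(p_0,s_0)$ and $(p_1,s_1)$ satisfying \eqref{eq:line}, with
\[
1<p_0<\min\{p,n/4\},\qquad s_0<4/j,\qquad\max\{s,4/j\}<s_1<4/(j-1).
\]
The first pair exists because $s_0\to n/(n-4+j)<4/j$ as $p_0\to1$. By \eqref{eq:Sbounds} and the Hardy--Littlewood--Sobolev inequality, $\|\mathcal Ag\|_{s_1}\lesssim\|I_{4-j}|g|\|_{s_1}\lesssim\|g\|_{p_1}$. Define $q>1$ by $d/q=n/p_0-4=n/s_0-j$. By Proposition \ref{prop:content}(a),(c) and \eqref{eq:Sbounds},
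\[
\|\mathcal Ag\|_{L^{s_0,\infty}}\lesssim[\mathcal Ag]_{j,q}\lesssim\big[I_1|g|\big]_{3,q}\lesssim[g]_{4,q}\lesssim\|g\|_{p_0}.
\]
The Marcinkiewicz interpolation theorem gives $\|\mathcal Ag\|_s\lesssim\|g\|_p$.

\emph{Step 4. Proof of \textup{(ii)}.} We may assume $A>0$. Now put
\[
g=(|f|+A)\one_{B_1},\qquad V_k=A^{1-k/4}(Mg)^{k/4}\quad(k=1,2,3).
\]
Then $\|V_k\|_{4p/k}\lesssim A^{1-k/4}\|g\|_p^{k/4}$. We claim that, a.e.,
\begin{equation}\label{eq:hV}
h_i\lesssim I_{k-i}V_k\qquad\text{for }1\le i\le k\le3 .
\end{equation}
Let $x\in B_{7/8}$ with $Mg(x)<\infty$. Let $\rho$ be the largest number in $(0,1/16]$ such that $\phi(x,r)\le A$ for all $r\le\rho$. By \eqref{eq:dyadic},
\[
h_i(x)\lesssim A\rho^{-i}+\sum_{r=2^{-l}\rho,\ l\ge0}r^{-i}\phi(x,r).
\]
On $B_r(x)$ we have $r^{-4}\phi(x,r)\lesssim Mg$, and hence $r^{-k}\phi(x,r)\lesssim V_k$ if $r\le\rho$. Also $A\rho^{-k}\lesssim V_k$ on $B_\rho(x)$, because either $\phi(x,\rho)=A$, or $\rho=1/16$ and $Mg\ge A$ there. For $i<k$, these bounds and \eqref{eq:dyadic} give \eqref{eq:hV}. For $i=k$, we estimate the sum using $\phi(x,r)\le\min\{A,r^4Mg(x)\}$ and obtain $CV_k(x)$. This proves \eqref{eq:hV}.

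Since $s=4p/j>4/j$, we may take $s_1=s$ in \eqref{eq:Sbounds}. By \eqref{eq:neumann}, \eqref{eq:reduce} and $h_j\lesssim V_j$, it remains to show that
\[
\|I_{3-j}R_*\|_{4p/j}\lesssim A^{1-j/4}\|g\|_p^{j/4}.
\]
For $j=3$, use $R_*\lesssim\cN(I_2V_3,I_1V_3)$ and \eqref{eq:N3}. For $j=2$, use $R_*\lesssim\cN(I_1V_2,V_2)$ and \eqref{eq:N2}. For $j=1$, use $R_*\lesssim\cN(V_1,H_2)$ and \eqref{eq:N1}, and note that Proposition \ref{prop:adams} and \eqref{eq:UA} give
\[
\|I_1H_2\|_{4p}^2\lesssim\|U_2\|_{\cM_2}\|V_2\|_{2p}\lesssim A^{3/2}\|g\|_p^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{cor:W4p}]
Expanding \eqref{eq:system} and using \eqref{eq:GC} and \eqref{eq:GC2}, we get
\[
|\De^2u|\le|f|+C\big(|\na^3u||\na u|+|\na^2u|^2+|\na u|^4\big).
\]
By \eqref{eq:interp}, $\|\De^2u\|_{L^p(B_{1/2})}\le C(A+\|f\|_p)$. The interior $L^p$-estimate for $\De^2$ gives the bound on $B_{1/4}$. The hypotheses are preserved when a ball contained in $B_1$ is rescaled to $B_1$, so $u\in W^{4,p}_\loc(B_1)$.
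\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
It suffices to treat $n=5$, since we can add variables on which $u$ does not depend. Identify $\R$ with the $x_1$-axis. Let $\tau$ be a large parameter; the implicit constants below do not depend on it.

\emph{Step 1. Building blocks.} For a compact interval $I\subset\R$ put $d_I=\dist(\cdot,I)$ and $w_I(x)=\int_I|x-y|^{-1}dy$. Outside $I$ the function $w_I$ is biharmonic, $-\De w_I=2\int_I|x-y|^{-3}dy$, $|\na^iw_I|\lesssim d_I^{-i}$ for $1\le i\le4$, and
\[
\log\big(1+|I|/(2d_I)\big)\le w_I\le3\log\big(1+|I|/d_I\big).
\]
Fix a smooth, concave, nondecreasing function $\Theta$ with $\Theta(t)=t$ for $t\le1$ and $\Theta$ constant on $[2,\infty)$. Put
\[
v_I=\tau\Theta(w_I/\tau),\qquad\eta=(e^{\tau/3}-1)^{-1},\qquad\eta'=\tfrac12e^{-2\tau}.
\]
The function $v_I$ is smooth, positive and superharmonic on $\R^5$. It equals $w_I$ where $d_I\ge\eta|I|$, and it equals a constant $\ge\tau$ where $d_I\le\eta'|I|$. Let $\Sigma_I=\{\eta'|I|<d_I<\eta|I|\}$. By the chain rule,
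\begin{equation}\label{eq:block}
|\De^2v_I|\lesssim\tau^{-1}d_I^{-4}\one_{\Sigma_I},\qquad|\na^jv_I(x)|\lesssim\int_I\big(|x-y|+\eta'|I|\big)^{-1-j}dy\quad(j=1,2).
\end{equation}
For $j=2$ we used that $|\na w_I|^2\le w_I\int_I|x-y|^{-3}dy$, and that $\na v_I$ vanishes where $w_I\ge2\tau$. The first bound gives $\|\De^2v_I\|_1\lesssim|I|$.

Let $N=\lceil e^{3\tau}\rceil$ and $\cI_0=\{[0,1]\}$. Obtain $\cI_{k+1}$ by cutting each $I\in\cI_k$ into $2N$ equal closed intervals and keeping the first, the third, and so on. We call these the children of $I$. The intervals of $\cI_k$ have length $\ell_k=(2N)^{-k}$ and mutual distance at least $\ell_k$. Their union $K_k$ has length $2^{-k}$ and contains $0$. Put $\sigma_k=\eta'\ell_k$, so that $\ell_{k+1}\le e^{-\tau}\sigma_k$. Define
\[
v=\sum_{k\ge0}\sum_{I\in\cI_k}v_I .
\]
This series converges in $L^2_\loc$ because $v_I\le w_I$, and $\sum\De^2v_I$ converges in $L^1$. For every $k$ we have $v\ge k\tau$ near $0$. So $v$ is unbounded in every neighbourhood of $0$.

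\emph{Step 2. Morrey bounds.} Let $B$ be a ball of radius $r\le1$, and let $j\in\{1,2\}$. By \eqref{eq:block}, the $k$-th generation contributes to $|\na^jv|$ at most a constant times
\[
W_k(x)=\int_{K_k}(|x-y|+\sigma_k)^{-1-j}dy .
\]
Let $k_0$ be the least index with $\sigma_{k_0}<r$. Then $\sum_{k<k_0}W_k\lesssim\sum_{k<k_0}\sigma_k^{-j}\lesssim r^{-j}$.

Let $k\ge k_0$. Since $\ell_{k_0+1}<r$, we have $|K_k\cap tB|\lesssim2^{k_0-k}tr$ for all $t\ge1$. So on $B$, the part of $W_k$ coming from $K_k\setminus2B$ is at most $C2^{k_0-k}r^{-j}$. For the remaining part $W_k'$, write $x=(x_1,x')$ and apply Young's convolution inequality in $x_1$:
\[
\int_B(W_k')^{4/j}\lesssim|K_k\cap2B|\int_{|x'|<r}(|x'|+\sigma_k)^{-4}dx'\lesssim2^{k_0-k}(k-k_0+1)\,\tau r .
\]
Here we used $\log(r/\sigma_k)\lesssim(k-k_0+1)\tau$. Summing the $L^{4/j}(B)$ norms over $k$, we obtain $v\in W^{2,2}_\loc$ and
\begin{equation}\label{eq:vmorrey}
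\int_B\big(|\na^2v|^2+|\na v|^4\big)\lesssim\tau r .
\end{equation}

\emph{Step 3. The equation.} Let $I\in\cI_k$. Any other interval $J$ of generation at least $k$ is either contained in $I$ or at distance at least $\ell_k$ from it. In the first case $d_I<\sigma_k$ on $\Sigma_J$. So the shells $\Sigma_I$ are pairwise disjoint.

Let $x\in\Sigma_I$ and $t=d_I(x)$. Since $t>e^\tau\ell_{k+1}$, each child $J$ of $I$ satisfies $v_J=w_J$ near $x$. The children cover a set of length at least $t/4$ within distance $2t$ of $x$. As all the blocks are superharmonic, it follows that $-\De v\gtrsim d_I^{-2}$ a.e.\ on $\Sigma_I$.

Let $\nu=\na d_I(x)$. Then $(x-y)\cdot\nu\ge t$ for all $y\in I$. Hence $-\pa_\nu v_J(x)\ge0$ for all $J\subset I$, and the children of $I$ contribute at least $1/(32t)$ to $-\pa_\nu v(x)$. If $J\supsetneq I$, then $v_J$ is constant near $x$. The intervals of generation $l$ that are disjoint from $I$ lie at distance at least $\frac12\max\{\ell_l,\ell_k\}$ from $x$. Their contribution to $|\na v(x)|$ is at most $C/\ell_l$ if $l\le k$, and at most $C2^{k-l}/\ell_k$ if $l>k$. The total is at most $C/\ell_k\le C\eta/t$. So for large $\tau$ we have $|\na v|\gtrsim d_I^{-1}$ a.e.\ on $\Sigma_I$. With \eqref{eq:block}, this gives
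\[
|\De^2v|\le C_2\tau^{-1}|\na^2v||\na v|^2\qquad\text{a.e.\ in }\R^5,
\]
where $C_2$ does not depend on $\tau$.

Put $u=(C_2/(L\tau))^{1/2}v$. Then $|\De^2u|\le L|\na^2u||\na u|^2$. Let $D$, $E$ and $\Om$ vanish. Let $G=\De^2u\,\na u/|\na u|^2$ where $\na u\ne0$, and $G=0$ elsewhere. Then $u$ solves \eqref{eq:system} with $f=0$, and \eqref{eq:GC} holds. By \eqref{eq:vmorrey}, $\|\na^2u\|_{M^{2,1}(B_1)}\le C(L)$ and $\|\na u\|_{M^{4,1}(B_1)}\le C(L)\tau^{-1/4}$. It remains to take $\tau$ large.
\end{proof}

\appendix

\section{Some examples concerning sharpness}\label{app}

In these examples $m=1$, and coefficients that are not mentioned are zero. Except in the first example, $f=0$. For $n=4$, solutions that are not Lipschitz or not in $W^{4,p}$ were given in \cite{GXZ}. Examples \ref{ex:bmo} and \ref{ex:threshold} are in the same spirit.

\begin{example}[The exponents]\label{ex:exponents}
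Let $\mathcal X$ be the Banach space of all $u\in W^{4,p}(\R^n)$ supported in $\overline B_{1/2}$ with $A(u)<\infty$, normed by $\|u\|_{W^{4,p}}+A(u)$. A small multiple of any $u\in\mathcal X$ satisfies the hypotheses of Theorems \ref{thm:main} and \ref{thm:linear}, with $f=\De^2u$. Suppose that these hypotheses imply $\na^ju\in L^s(B_{1/2})$. By the closed graph theorem, $\na^j:\mathcal X\to L^s$ is then bounded. Fix $0\ne\psi\in C_c^\infty(B_1)$ and let $r\to0$.

If $p\ge n/4$, the functions $r^{4-n/p}\psi(x/r)$ are bounded in $\mathcal X$. This forces $\frac1s\ge\frac1p-\frac{4-j}n$.

If $p<n/4$, let $u_r=\sum_z\psi((x-z)/r)$, where $z$ runs over $r^{1-4p/n}\mathbb Z^n\cap B_{1/4}$. There are about $r^{4p-n}$ terms, with disjoint supports, so $u_r$ is bounded in $W^{4,p}$. The integral of $|\na^2u_r|^2+|\na u_r|^4$ over a ball of radius $R\le1$ is at most $CR^nr^{-4}$ if $R\le r$, and at most $C(r^d+R^nr^{4p-4})$ if $R>r$. So $A(u_r)$ is bounded as well. Since $\|\na^ju_r\|_s^s$ is comparable to $r^{4p-js}$, we must have $s\le4p/j$.
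\end{example}

\begin{example}[No bounded third derivatives, no fourth derivatives]\label{ex:bmo}
Let $\de>0$ be small and $u=\de x_1+\de^4x_1x_2x_3\log|x|$. Then $\De u=(n+4)\de^4x_1x_2x_3/|x|^2$ is Lipschitz. The function $u$ solves \eqref{eq:system} with $D_1=\De u/\pa_1u$, and $|D|+|\na D|\lesssim\de^3$. But $\na^3u$ is unbounded near $0$.

Similarly, $u=\de x_1+\de^4|x_1|^3$ solves \eqref{eq:system} with $E=(\pa_1^3u/\pa_1u)\,\mathrm{Id}=O(\de^3)$, and $u\notin W^{4,1}_\loc$. In both cases $|\na u|$ is comparable to $\de$. So \eqref{eq:GC}, \eqref{eq:small} and $A\le\ep$ all hold when $\de$ is small.
\end{example}

\begin{example}[The thresholds and hypotheses of Theorem \ref{thm:linear}]\label{ex:threshold}
Let $y=(x_1,\dots,x_4)$ and $\ell=\tau+\log(1/|y|)$, with $\tau$ large.

(a) Let $u=x_1\ell$ and $D_1=\De u/\pa_1u$. Since $\De u=-4x_1/|y|^2$ and $\pa_1u\ge\ell-1$, we have $|D|\lesssim(|y|\ell)^{-1}$ and $|\na D|\lesssim(|y|^2\ell)^{-1}$. So \eqref{eq:small} holds for large $\tau$, and $A(u)<\infty$. But near $0$ we have $\na u\notin L^\infty$, $\na^2u\notin L^4$ and $\na^3u\notin L^2$.

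(b) Let $u=\log\ell\in W^{2,2}(B_1)$. Then $\De^2u=|y|^{-4}(4\ell^{-2}-6\ell^{-4})$. This holds across $\{y=0\}$ because $|\na^iu|=o(|y|^{-i})$ for $i=1,2,3$. Hence $\De^2u=G\cdot\na u$ with $|G|\lesssim|y|^{-3}\ell^{-1}$. If $L^{4/3,1}$ is replaced in \eqref{eq:small} by $L^{4/3,t}$ with $t>1$, then that condition holds for large $\tau$. But $\na u\notin L^s(B_{1/2})$ for any $s>4$.

(c) Let $u=x_1|x|^{-\de}$ with $\de>0$ small, and $D_1=\De u/\pa_1u$. Then $|D|\lesssim\de/|x|$ and $|\na D|\lesssim\de/|x|^2$, so \eqref{eq:small} holds with $\ep=C\de$. But $\na u\notin L^{n/\de}(B_{1/2})$. Thus $\ep$ must depend on $s$ in Theorem \ref{thm:linear}, in contrast with Theorem \ref{thm:main}.
\end{example}

\end{document}
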